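\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\p}{\varphi}
\newcommand{\pt}{\widetilde\varphi}
\newcommand{\D}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\vspace{1em}\noindent{\bf Step #1.}}

\title[Harmonic Maps]{Harmonic Maps with Prescribed Singularities
by Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Weinstein's existence and uniqueness theorem
for harmonic maps from $\R^n\sm\Sigma$ into a hyperbolic space, with
prescribed behavior at infinity and along a submanifold $\Sigma$ of
codimension at least two. The map is obtained as a limit of minimizers on
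finite subsets of a lattice. The two estimates needed for this both follow
from a single maximum principle. No theorem about harmonic maps is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A stationary and axially symmetric solution of the Einstein equations coupled
to $k$ Abelian gauge fields is encoded by a harmonic map
$\R^3\sm\Sigma\to\mathbb H^{k+1}_{\mathbb C}$ which blows up along a subset
$\Sigma$ of the axis. Weinstein~\cite{W3} showed that to produce such a map
it is enough to write down a map $\pt$ which has the desired singularities
and whose tension is bounded and decays like $|x|^{-3}$. Exactly one harmonic
map is then asymptotic to $\pt$ near $\Sigma$ and at infinity. His theorem
covers all dimensions $n\geq3$ and all real, complex and quaternionic
hyperbolic targets.

The proof in~\cite{W3} rests on the singular Dirichlet problem, solved
in~\cite{W1,W2} by minimizing a renormalized energy. The simplest later proof
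we know is that of~\cite[Theorem~1]{W4}; see also~\cite{KWY}, and~\cite{DW}
for related results on complete manifolds. There, one removes a tube around
$\Sigma$ from a large ball and solves the Dirichlet problem for harmonic maps
on what remains. This requires a nonlinear existence theorem such as
Hamilton's~\cite{H}. The maximum principle bounds the distance from the
solution to $\pt$. One then proves an energy estimate in coordinates adapted
to the target, and turns it into a gradient estimate by Bochner's formula and
the local bound for subsolutions. (One could quote Cheng's gradient
estimate~\cite{C} instead.) Uniqueness uses a removable singularity lemma
from~\cite{W1}.

The proof given here keeps only the maximum principle from this list. We
replace the domain by a finite set of lattice points, where the Dirichlet
problem amounts to minimizing a function of finitely many variables.
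Comparing the minimizer with $\pt$ bounds its values. Comparing it with its
own mirror image, by the same lemma, bounds its difference quotients. The
product rule for the Laplacian then shows that the limit is harmonic.
Curvature enters only through the Cartan--Hadamard theorem and the convexity
of the distance, and the only regularity theory we use is the interior theory
of $\Delta f=g$. In contrast with~\cite{W4}, we do use the flatness of the
domain.

The ingredients have the following sources. The inequality for the distance
between two maps is a discrete form of one due to Schoen and Yau~\cite{SY},
and its use with a radial barrier comes from~\cite{W3}. Existence proofs by
finite differences go back to Courant, Friedrichs and Lewy~\cite{CFL}.
Gradient estimates by reflection are due, for scalar equations, to
Brandt~\cite{B}; Kendall~\cite{K} applied the probabilistic counterpart,
coupling, to harmonic maps. Jost~\cite{J} constructed harmonic maps from maps
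with a center of mass property. The discrete tension field below is standard.
Gaster, Loustau and Monsaingeon~\cite{GLM} use it to approximate a smooth
harmonic map whose existence is already known.

Section~\ref{sec:prem} fixes the notation and states the facts we take for
granted. The theorem and its proof occupy Section~\ref{sec:results}.

\section{Setting and Preliminaries} \label{sec:prem}

Throughout, $n\geq3$ and $r=|x|$. The set $\Sigma\subset\R^n$ is a closed
smooth submanifold of codimension at least two, possibly unbounded and
possibly with boundary. Its components are denoted by $\Sigma_j$, and
$U=\R^n\sm\Sigma$. The target $\X$ is a Hadamard manifold, that is, a
complete simply connected manifold of nonpositive sectional curvature. The
real, complex and quaternionic hyperbolic spaces are examples.

By the Cartan--Hadamard theorem, $\exp_p$ has an inverse
$\log_p\colon\X\to T_p\X$, and $\log_pq$ is smooth in $(p,q)$. We identify
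$\X$ with $\R^m$ by one global chart. On compact sets, the Riemannian distance
is comparable to the Euclidean distance of the chart. The {\em tension\/} of
a $C^2$ map $\p\colon U\to\X$ is the vector field along $\p$ with components
\[
 \tau^a(\p)=\Delta\p^a+\Gamma^a_{bc}(\p)\,\nabla\p^b\cdot\nabla\p^c,
\]
where repeated indices are summed. Its length $|\tau(\p)|$ is measured in the
metric of $\X$. A {\em harmonic map\/} is a smooth map with $\tau(\p)=0$.

\begin{defn}
Two maps $\p,\p'\colon U\to\X$ are {\em asymptotic near $\Sigma_j$\/} if
$\dist(\p,\p')$ is bounded on the intersection of $U$ with some neighborhood
of $\Sigma_j$. They are {\em asymptotic at infinity\/} if $\dist(\p,\p')\to0$
as $r\to\infty$ in $U$.
\end{defn}

The gradient of $p\mapsto\dist(p,q)^2$ is $-2\log_pq$. For any two geodesics
$\alpha,\beta\colon[0,1]\to\X$, the function $\dist(\alpha(t),\beta(t))$ is
convex~\cite[Proposition~II.2.2]{BH}, so it lies above its tangent line at
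$t=0$. Thus, if $p\neq q$, then for all $p',q'\in\X$,
\begin{equation} \label{eq:convex}
 \dist(p',q')\geq\dist(p,q)
 +\langle\xi,\log_pp'\rangle+\langle\eta,\log_qq'\rangle,
\end{equation}
where the unit vectors $\xi$ and $\eta$ are the gradients of $\dist(p,q)$ in
$p$ and in $q$.

We also use interior regularity for the Laplacian, see for
instance~\cite[Section~2.2]{FR}. Let $f$ be a locally Lipschitz function, let
$\Delta f$ be taken in the sense of distributions, and let $0<\alpha<1$. Then,
locally and for every $k\geq0$,
\begin{equation} \label{eq:linear}
 \Delta f\in L^\infty\ \Rightarrow\ f\in C^{1,\alpha},\qquad
 \Delta f\in C^{k,\alpha}\ \Rightarrow\ f\in C^{k+2,\alpha}.
\end{equation}

\begin{defn}
Let $0<h\leq1$. The {\em neighbors\/} $y\sim x$ of $x\in\R^n$ are the $2n$
points $x\pm he_i$. For $F\subset h\Z^n$, let $\D F$ be the set of points
outside $F$ which have a neighbor in $F$. For functions $f,g$ and a map $\p$
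into $\X$, put
\begin{gather*}
 \Delta_hf(x)=\frac1{h^2}\sum_{y\sim x}\bigl(f(y)-f(x)\bigr),\qquad
 \tau_h(\p)(x)=\frac1{h^2}\sum_{y\sim x}\log_{\p(x)}\p(y),\\
 P_h(f,g)(x)=\frac1{2h^2}\sum_{y\sim x}
 \bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr).
\end{gather*}
\end{defn}

The geodesic equation gives
$(\exp_pV)^a=p^a+V^a-\frac12\Gamma^a_{bc}(p)V^bV^c+O(|V|^3)$. Inverting this
expansion, we find
\[
 (\log_pq)^a=(q-p)^a+\tfrac12\Gamma^a_{bc}(p)(q-p)^b(q-p)^c+O(|q-p|^3),
\]
uniformly for $p,q$ in a compact set. Hence, if $\p(x)$ lies in a fixed
compact set and $\dist(\p(x),\p(y))\leq Lh$ for all $y\sim x$, then at $x$,
\begin{equation} \label{eq:taylor}
 \tau_h^a(\p)=\Delta_h\p^a+\Gamma^a_{bc}(\p)\,P_h(\p^b,\p^c)+O(h),
\end{equation}
with a constant depending only on $n$, $L$ and the compact set. In particular,
if $\p$ is $C^2$, then $\tau_h(\p)\to\tau(\p)$ locally uniformly as $h\to0$.

\section{The Theorem and Its Proof} \label{sec:results}

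\begin{mainthm}
Let $\pt\colon\R^n\sm\Sigma\to\X$ be a $C^2$ map such that, for some $c>0$,
\[
 |\tau(\pt)|\leq c\,(1+r^2)^{-3/2}.
\]
Then exactly one harmonic map $\p\colon\R^n\sm\Sigma\to\X$ is asymptotic to
$\pt$ near every $\Sigma_j$ and at infinity. It satisfies
$\dist(\p,\pt)\leq4c\,(1+r^2)^{-1/4}$.
\end{mainthm}

The Main Theorem of~\cite{W3} is the case in which $\X$ is a hyperbolic space
and $\pt$ agrees near each $\Sigma_j$ with a singular harmonic map into a
geodesic. We will not need these two assumptions.

Since rotations of $\R^n$ preserve harmonicity, uniqueness has the following
consequence. Applied to the map of~\cite[Example~3]{W3}, it solves the reduced
Einstein/Abelian-Yang-Mills problem posed there.

\begin{cor}
If $n=3$, and $\Sigma$ and $\pt$ are axially symmetric, then so is $\p$.
\end{cor}

\noindent{\em Proof of the Main Theorem.}
Let $w=4c\,(1+r^2)^{-1/4}$. Since $n\geq3$, we have on $U$
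\begin{equation} \label{eq:w}
 -\Delta w=c\,\frac{2n+(2n-5)r^2}{(1+r^2)^{9/4}}
 >c\,(1+r^2)^{-5/4}\geq|\tau(\pt)|.
\end{equation}
As $w$ is bounded and tends to $0$ at infinity, existence will follow once we
find a harmonic map with $\dist(\p,\pt)\leq w$. We do this in three steps, and
prove uniqueness afterwards.
\begin{description}
\item[Step 1] we solve $\tau_h(\p_h)=0$ on a large finite subset of
$U\cap h\Z^n$, with $\dist(\p_h,\pt)\leq w$.
\item[Step 2] we bound the difference quotients of $\p_h$ on compact subsets
of $U$, independently of $h$.
\item[Step 3] we let $h\to0$.
\end{description}

\step{1}
For any two maps $\p,\psi$ defined at $x$ and its neighbors, we have at $x$
\begin{equation} \label{eq:dist}
 \Delta_h\dist(\p,\psi)\geq-|\tau_h(\p)|-|\tau_h(\psi)|.
\end{equation}
Indeed, if $\p(x)=\psi(x)$, the left side is nonnegative. Otherwise, take
$(p,q)=(\p(x),\psi(x))$ and $(p',q')=(\p(y),\psi(y))$ in~\eqref{eq:convex},
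and sum over $y\sim x$.

\begin{lemma} \label{lemma:compare}
Let $F\subset h\Z^n$ be finite. Let the maps $\p,\psi$ and the function $v$ be
defined on $F\cup\D F$, with $|\tau_h(\p)|+|\tau_h(\psi)|<-\Delta_hv$ on $F$.
If $\dist(\p,\psi)\leq v$ on $\D F$, then the same holds on $F$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dist}, the function $f=\dist(\p,\psi)-v$ has $\Delta_hf>0$ on
$F$. Its maximum over $F\cup\D F$ therefore cannot be attained in $F$.
\end{proof}

Let $F_h$ be the finite set of those $x\in h\Z^n$ which lie at distance more
than $h$ from $\Sigma$ and satisfy
\[
 |x|<1/h,\qquad |\tau_h(\pt)(x)|<-\Delta_hw(x).
\]
Since $\tau_h(\pt)\to\tau(\pt)$ and $\Delta_hw\to\Delta w$ locally uniformly,
\eqref{eq:w} shows that for every compact $K\subset U$,
\begin{equation} \label{eq:exhaust}
 K\cap h\Z^n\subset F_h\qquad\text{for all small $h$.}
\end{equation}

Among the maps $\p\colon U\cap h\Z^n\to\X$ which equal $\pt$ outside $F_h$,
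minimize
\[
 \sum\dist(\p(x),\p(y))^2,
\]
the sum being over the unordered pairs of neighbors with at least one point in
$F_h$. This is a smooth function on the finite product $\X^{F_h}$. Its
sublevel sets are bounded, hence compact, because a walk in the direction
$e_1$ leads from any point of $F_h$ to a point of $\D F_h$, where the value is
fixed. So there is a minimizer $\p_h$. The gradient of the sum with respect to
$\p(x)$ is $-2h^2\tau_h(\p)(x)$, and thus $\tau_h(\p_h)=0$ on $F_h$.
Lemma~\ref{lemma:compare}, with $\psi=\pt$ and $v=w$, gives
\begin{equation} \label{eq:bound}
 \dist(\p_h,\pt)\leq w\qquad\text{on $U\cap h\Z^n$.}
\end{equation}

\step{2}
We now apply Lemma~\ref{lemma:compare} to a map and its mirror image. We write
$B_s(x)$ for the open ball of radius $s$ about $x$.

\begin{lemma} \label{lemma:lip}
Let $x\in h\Z^n$, $s>h$ and $M>0$. Suppose that the image of
$\p\colon B_{2s}(x)\cap h\Z^n\to\X$ has diameter at most $M$, and that
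$\tau_h(\p)=0$ on $B_s(x)\cap h\Z^n$. Then
\[
 \dist(\p(x),\p(y))\leq5nMh/s\qquad\text{for all $y\sim x$.}
\]
\end{lemma}

\begin{proof}
We may take $x=0$. Given two distinct neighbors $y,y'$ of $0$, put
$\nu=(y-y')/|y-y'|$ and $t(z)=z\cdot\nu$. The reflection $\sigma$ in the
hyperplane $\{t=0\}$ sends $y$ to $y'$. Since $\nu$ is of the form $\pm e_i$
or $(\pm e_i\pm e_j)/\sqrt2$, this reflection preserves the lattice. Hence
$\tau_h(\p\circ\sigma)=0$ on $B_s(0)\cap h\Z^n$. Moreover, with $\delta=h$ or
$\delta=h/\sqrt2$ respectively, $t$ maps the lattice into $\delta\Z$ and
changes by at most $\delta$ between neighbors. So if
\[
 F=\{z\in h\Z^n:\ |z|<s,\ t(z)>0\},
\]
then every $z\in\D F$ satisfies $0\leq t(z)\leq|z|<2s$, and either $t(z)=0$ or
$|z|\geq s$.

Consider the quadratic polynomial
\[
 v(z)=\frac M{s^2}\Bigl(|z|^2+2n\,t(z)\bigl(2s-t(z)\bigr)\Bigr),
\]
for which $\Delta_hv=\Delta v=-2nM/s^2<0$. On $\D F$ we have
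$\dist(\p,\p\circ\sigma)\leq v$: where $t=0$ the distance vanishes, and where
$|z|\geq s$ we have $v\geq M$. Since $y\in F$, Lemma~\ref{lemma:compare} gives
\[
 \dist(\p(y),\p(y'))\leq v(y)\leq\frac M{s^2}\,(h^2+4nsh)\leq\frac{5nMh}s.
\]
Finally, apply~\eqref{eq:dist} at $0$, with $\psi$ the constant map $\p(y)$.
It says that $\dist(\p(0),\p(y))$ is at most the average of
$\dist(\p(y'),\p(y))$ over $y'\sim0$.
\end{proof}

Let $K\subset U$ be compact, and choose $s>0$ so that the closed
$2s$-neighborhood $K'$ of $K$ lies in $U$. By~\eqref{eq:bound}, the values of
$\p_h$ on $K'\cap h\Z^n$ lie in a compact set independent of $h$.
By~\eqref{eq:exhaust} for $K'$, Lemma~\ref{lemma:lip} applies when $h$ is
small. We obtain a constant $L$, independent of $h$, such that
\begin{equation} \label{eq:lip}
 \dist(\p_h(x),\p_h(y))\leq Lh
 \qquad\text{for $x\in K\cap h\Z^n$ and $y\sim x$.}
\end{equation}

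\step{3}
Extend $\p_h$ to be constant on each cube $x+[0,h)^n$, $x\in U\cap h\Z^n$. On
any fixed closed cube in $U$, and for small $h$, the maps $\p_h$ are uniformly
bounded by~\eqref{eq:bound}, and $|\p_h(x)-\p_h(x')|\leq C(|x-x'|+h)$
by~\eqref{eq:lip}. The Arzel\`a--Ascoli argument gives a sequence $h\to0$
along which $\p_h$ converges locally uniformly to a locally Lipschitz map
$\p\colon U\to\X$. By~\eqref{eq:bound}, $\dist(\p,\pt)\leq w$.

It remains to show that $\p$ is harmonic. By~\eqref{eq:taylor},
\eqref{eq:exhaust} and~\eqref{eq:lip},
\begin{equation} \label{eq:discrete}
 \Delta_h\p_h^a+\Gamma^a_{bc}(\p_h)\,P_h(\p_h^b,\p_h^c)=O(h)
\end{equation}
locally uniformly in $U$. The functions $P_h(\p_h^b,\p_h^c)$ are locally
bounded independently of $h$ by~\eqref{eq:lip}, and hence so are the functions
$\Delta_h\p_h^a$.

We pass to the limit using two elementary remarks, in which
$\rightharpoonup$ denotes convergence as distributions. Suppose that
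$f_h\to f$ locally uniformly, with $f$ continuous.
\begin{itemize}
\item[(a)] We have $\Delta_hf_h\rightharpoonup\Delta f$, because
$\int\zeta\,\Delta_hf_h=\int f_h\,\Delta_h\zeta$ for a test function $\zeta$
and small $h$.
\item[(b)] If $g_h\rightharpoonup g$ and the $g_h$ are locally bounded
independently of $h$, then $g$ is locally bounded and the convergence is
locally weak-$*$ in $L^\infty$. Hence $f_hg_h\rightharpoonup fg$.
\end{itemize}
Thus $\Delta_h\p_h^a\rightharpoonup\Delta\p^a$, and $\Delta\p^a$ is locally
bounded. The quadratic term can be written in terms of Laplacians alone, so
(a) and (b) apply to it as well:
\begin{align*}
 2P_h(\p_h^b,\p_h^c)
 &=\Delta_h(\p_h^b\p_h^c)-\p_h^b\,\Delta_h\p_h^c-\p_h^c\,\Delta_h\p_h^b\\
 &\rightharpoonup\Delta(\p^b\p^c)-\p^b\,\Delta\p^c-\p^c\,\Delta\p^b
 =2\,\nabla\p^b\cdot\nabla\p^c.
\end{align*}
The first equality is algebraic. The last is the product rule, which extends
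by mollification to Lipschitz functions with bounded Laplacians. Using (b)
once more, now with $f_h=\Gamma^a_{bc}(\p_h)$, we obtain
from~\eqref{eq:discrete}
\[
 \Delta\p^a=-\Gamma^a_{bc}(\p)\,\nabla\p^b\cdot\nabla\p^c
\]
in the sense of distributions. By~\eqref{eq:linear}, $\p$ is locally
$C^{1,\alpha}$. The right side is then $C^{0,\alpha}$, so $\p$ is
$C^{2,\alpha}$, and by induction $\p$ is smooth. This proves existence.

\par\vspace{1em}\noindent{\bf Uniqueness.}
Let $\mu$ be a finite measure on $\Sigma$ with a positive continuous density
with respect to the induced volume, and let
\[
 u(x)=\int_\Sigma|x-y|^{2-n}\,d\mu(y).
\]
This function is nonnegative and harmonic on $U$. The integral diverges at
each point of $\Sigma$, because $\dim\Sigma\leq n-2$. By Fatou's lemma,
$u(x)\to\infty$ as $x$ tends to any point of $\Sigma$.

Let $\p$ and $\p'$ be two solutions, and put $\rho=\dist(\p,\p')$. Where
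$\rho>0$ it is smooth, and letting $h\to0$ in~\eqref{eq:dist} shows that
$\Delta\rho\geq0$ there. By the triangle inequality, $\rho$ is bounded near
each point of $\Sigma$ and tends to $0$ at infinity. So for $\varepsilon>0$,
the open set
\[
 \Omega=\{x\in U:\ \rho(x)-\varepsilon u(x)>\varepsilon\}
\]
has compact closure in $U$. The function $\rho-\varepsilon u$ is subharmonic
in $\Omega$ and equals $\varepsilon$ on its boundary. By the maximum
principle, $\Omega$ is empty. Thus $\rho\leq\varepsilon(1+u)$ for every
$\varepsilon>0$, and $\p=\p'$.
\qed

\end{document}
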